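\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{qn}[thm]{Question}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\eps}{\varepsilon}

\title{The $s$-chromatic Ramsey number for paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R^t_s(P_\ell)$ be the least $n$ such that every $t$-edge-colouring of $K_n$ contains a path on $\ell$ vertices with at most $s$ colours. Buci\'c and Khamseh determined this number for $s=t-1$ and asked how it changes with $s$. We show that for long paths it equals $(1+o(1))\max\{1,\frac{t}{2s}\}\ell$ as $s\to\infty$, so there is a transition at $s=t/2$. For $s\ge(\frac12+\eps)t$ the excess over $\ell$ is $e^{-\Theta(t)}\ell$, and for $s=t-r$ with $r$ fixed it has order $2^{-t}\ell$.
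\end{abstract}

\section{Introduction}

One of the oldest problems of graph Ramsey theory asks how many vertices force a monochromatic copy of the $\ell$-vertex path $P_\ell$ in a $t$-coloured complete graph. Gerencs\'er and Gy\'arf\'as \cite{GG} solved it for two colours, and Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{GRSS} for three colours and long paths. In general the answer is about $t\ell$, and the best upper bound is due to Knierim and Su \cite{KS}.

Following Erd\H{o}s, Hajnal and Rado \cite{EHR} and Chung and Liu \cite{ChL}, one may allow the copy to use several colours. The \emph{$s$-chromatic Ramsey number} $R^t_s(H)$ is the least $n$ such that every $t$-colouring of the edges of $K_n$ contains a copy of $H$ with at most $s$ colours. Most attention has gone to the case $s=t-1$. It was settled for matchings by Gy\'arf\'as, S\'ark\"ozy and Selkow \cite{GSS}, and for paths by Buci\'c and Khamseh \cite{BK}, who proved
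\begin{equation}\label{eq:BK}
R^t_{t-1}(P_\ell)=\ell+\floor{\frac{\ell-2}{2^t-2}}.
\end{equation}
Cycles were treated, in the language of polychromatic colourings, by Goldwasser and Hansen \cite{GH}; see also \cite{KhS} for $t=3$. For general $s$, the analogous problem for connected subgraphs has been studied by Liu, Morris and Prince \cite{LMP} and by Alon, Buci\'c, Christoph and Krivelevich \cite{ABCK}.

Buci\'c and Khamseh asked how $R^t_s(P_\ell)$ passes from about $t\ell$ to about $\ell$ as $s$ grows, and the corresponding problem for matchings was posed in \cite{GSS}. The best general upper bounds we know of come from merging colours. For $s\le t/2$ this gives about $\lceil t/s\rceil\ell$. For $s=t-r\ge t/2$, merging and \eqref{eq:BK} give $\ell+O(2^{-t/r}\ell)$. Our first result determines the answer asymptotically for all large $s$.

\begin{thm}\label{transition}
For every $\gamma>0$ there is $s_0$ such that, for all $t>s\ge s_0$ and all $\ell\ge\ell_0(t,\gamma)$,
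$$(1-\gamma)\max\left\{1,\frac t{2s}\right\}\ell\;\le\; R^t_s(P_\ell)\;\le\;(1+\gamma)\max\left\{1,\frac t{2s}\right\}\ell .$$
\end{thm}

The colouring behind the lower bound has no large $s$-coloured matching either, so the same asymptotics hold for matchings on $\ell$ vertices.

Above the transition we estimate the excess over $\ell$, for paths of every length. The order $2^{-t}\ell$ of the excess in \eqref{eq:BK} persists when any fixed number of colours is omitted.

\begin{thm}\label{few}
For every $r\ge1$ there is $C_r$ such that, for all $t\ge 2r$ and $\ell\ge2$,
$$\ell+\floor{\frac{\ell-2}{2^{t-2r+2}+2r-4}}\;\le\; R^t_{t-r}(P_\ell)\;\le\;\ell+C_r2^{-t}\ell .$$
If $t\ge 9r$, the upper bound also holds with $4^{\sqrt{rt}}$ in place of $C_r$.
\end{thm}

So for long paths the excess is $2^{-(1+o(1))t}\ell$ whenever $r=o(t)$. Exponential decay in fact starts just above $s=t/2$.

\begin{thm}\label{half}
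There is an absolute constant $C$ such that, if $t>s$, $\ell\ge 2$ and $k:=2s-t\ge100\sqrt{t\ln t}$, then
$$\ell+\floor{e^{-Ck/\ln(2t/k)}(\ell-2)}\;\le\; R^t_s(P_\ell)\;\le\;\ell+e^{-k^2/(2000t)}\ell .$$
\end{thm}

For $s\ge(\frac12+\eps)t$ the two exponents agree up to a constant factor depending on $\eps$. For $k=o(t)$ they do not, but the lower bound rules out the natural guess that the excess is always $2^{-\Theta(k)}\ell$. The proof also gives the following.

\begin{cor}\label{ham}
For $n\ge2$, every $t$-colouring of $K_n$ has a Hamilton path with at most $t/2+14\sqrt{t\ln n}$ colours.
\end{cor}

We do not use the induction of \cite{BK}. Instead we attach an obstruction to each set of colours whose removal destroys all long paths, and show that obstructions of disjoint sets are nested. For single colours and matchings this nesting is the idea of \cite{GSS}. We combine it with the chromatic number of Kneser graphs and hypergraphs.

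\section{Preliminaries}

All colourings are edge colourings with colour set $[t]$, and an \emph{$r$-set} is an $r$-element subset of $[t]$. A subgraph is \emph{$s$-coloured} if it has at most $s$ colours. Given a colouring of $K_n$ and $A\subseteq[t]$, let $G_A$ be the spanning subgraph formed by the edges whose colour is \emph{not} in $A$. A path \emph{misses} the vertices that do not lie on it.

We need four known results. The case $q=2$ of the first is due to Lov\'asz \cite{Lov}.

\begin{thm}[Alon, Frankl and Lov\'asz \cite{AFL}]\label{AFL}
Let $q\ge2$, $r,m\ge1$ and $t\ge qr+(m-1)(q-1)$. If $m$ families together contain all $r$-sets, then one of them contains $q$ pairwise disjoint $r$-sets.
\end{thm}

\begin{thm}[Bondy and Chv\'atal \cite{BC}]\label{closure}
Let $u,v$ be non-adjacent vertices of an $n$-vertex graph $G$ with $\deg u+\deg v\ge n-1$. If $G+uv$ contains $P_\ell$, then so does $G$.
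\end{thm}

\begin{thm}[Cockayne and Lorimer \cite{CL}]\label{CL}
If, in a $t$-colouring of $K_n$, the largest matching of colour $c$ has $\nu_c$ edges, then $n\le1+\max_c\nu_c+\sum_c\nu_c$.
\end{thm}

\begin{thm}[Newman and Nikolov {\cite[Section 4]{NN}}]\label{NN}
For every $j\ge1$, a set $B$ of size $3^j$ has three orderings with the following property. For every $\chi:B\to\{-1,1\}$ with total sum $\Delta$, one can choose a possibly empty initial segment of each ordering so that the three sums of $\chi$ add up to at most $-j+2\max\{\Delta,0\}$.
\end{thm}

The next lemma is a standard rounding argument, in the spirit of Beck and Fiala \cite{BF}.

\begin{lem}\label{round}
Let $w_1,\dots,w_b$ be non-negative weightings of $[t]$ and let $0\le\eta\le1$. There is $F\subseteq[t]$ with $|F|\le\eta t+b$ and $w_j(F)\ge\eta\, w_j([t])$ for all $j$.
\end{lem}
\begin{proof}
Consider the polytope of all $z\in[0,1]^t$ with $\sum_cw_j(c)z_c=\eta\, w_j([t])$ for all $j$. It contains $(\eta,\dots,\eta)$, so it has a vertex $z$ with $\sum_cz_c\le\eta t$. A vertex has at most $b$ coordinates strictly between $0$ and $1$. Let $F$ be the support of $z$.
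\end{proof}

For Theorem \ref{transition} only, we use the regularity lemma and \L uczak's connected matching method \cite{Luc,FL}, in the following form. Let $\alpha,\xi>0$, let $\eps$ be small in terms of these, and partition an $n$-vertex graph into sufficiently large clusters of nearly equal size. Join two clusters if they form an $\eps$-regular pair of density at least $\alpha$. If some component of this graph has a matching covering a $\beta$-fraction of all clusters, then the original graph has a path of order at least $(\beta-\xi)n$.

The following lemma lets us work with complete reduced graphs. For $s=1$ such a reduction is due to Letzter \cite{Let}.

\begin{lem}\label{reduce}
Let $t>s\ge1$ and $\mu>\xi>0$. Suppose that, for all large $m$, every $t$-colouring of $K_m$ has a connected $s$-coloured subgraph containing a matching with at least $\mu m/2$ edges. Then, for all large $n$, every $t$-colouring of $K_n$ has an $s$-coloured path of order at least $(\mu-\xi)n$.
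\end{lem}
\begin{proof}
Choose $m$ large, then $\eps\le1/(4m^2)$ small, then $n$ large. The regularity lemma gives an equipartition into $M\ge1/\eps$ clusters in which all but $\eps M^2$ pairs are $\eps$-regular in every colour. Let $\Gamma$ be the graph on the clusters whose edges are these regular pairs, each given its most frequent colour. For an $s$-set $S$, let $\Gamma^S$ be the spanning subgraph with colours in $S$.

We claim that a component of some $\Gamma^S$ has a fractional matching of weight at least $(\mu-\xi/2)M/2$. Suppose not. By linear programming duality, each $\Gamma^S$ has a fractional vertex cover $g_S:V(\Gamma)\to[0,1]$ giving every component weight less than $(\mu-\xi/2)M/2$.

Pick $m$ clusters independently and uniformly at random. They fail to span a $K_m$ in $\Gamma$ with probability at most $\binom m2(1/M+2\eps)<1/2$. For a component $D$ of $\Gamma^S$, the total $g_S$-weight of the picks in $D$ has mean at most $(\mu-\xi/2)m/2$ and variance at most $m|D|/M$. By Chebyshev's inequality, summed over $S$ and $D$, the probability that one of these weights reaches $\mu m/2$ is at most $2^{t+4}/(\xi^2m)<1/2$. So some coloured $K_m$ has all these weights below $\mu m/2$. This contradicts the hypothesis and proves the claim.

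Now split every cluster in half. The component from the claim becomes a connected graph of $3\eps$-regular pairs of density at least $1/t-\eps$. This graph contains the bipartite double cover of the component, and hence a matching covering a $(\mu-\xi/2)$-fraction of the half-clusters. The connected matching method gives the path.
\end{proof}

\section{Proofs of the main results}

Throughout this section $r=t-s$ is the number of omitted colours and $k=2s-t=t-2r$. We start with the constructions, which show what the obstructions in the upper bounds should look like.

\subsection{The lower bounds}

A word $\omega_1\dots\omega_n$ over the alphabet $[t]$ defines a colouring of $K_n$ in which the edge $ij$ with $i<j$ has colour $\omega_i$. The extremal colourings in \cite{CL,GSS,BK} are of this type.

Take a word in which every letter occurs $\floor{\frac{\ell-2}{2s}}$ times. The edges of any $s$ colours are covered by at most $(\ell-2)/2$ vertices, so they contain no $P_\ell$. Thus $R^t_s(P_\ell)>t\floor{\frac{\ell-2}{2s}}$. Together with the trivial bound $R^t_s(P_\ell)\ge\ell$, this gives the lower bound in Theorem \ref{transition}.

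Call a word \emph{$r$-forcing} if, for every $r$-set $A$, some prefix has more letters in $A$ than outside $A$.

\begin{pro}\label{word}
If there is an $r$-forcing word of length $N\ge2$, then $R^t_{t-r}(P_\ell)\ge\ell+\floor{\frac{\ell-2}{N-1}}$.
\end{pro}
\begin{proof}
Let $a=\floor{\frac{\ell-2}{N-1}}$. We may assume $a\ge1$. Put $n=\ell+a-1$, so that $n>aN$. Replace each letter by $a$ consecutive copies, and append arbitrary letters to reach length $n$.

Let $A$ be an $r$-set. Some proper prefix splits into a set $I$ of positions with letters in $A$ and a set $X$ of other positions, where $|I|\ge|X|+a$. In $G_A$, all neighbours of vertices of $I$ lie in $X$.

Suppose a path of $G_A$ contains a vertex $z\notin I\cup X$. Moving one step along the path towards $z$ maps its vertices in $I$ injectively into $X$, so the path misses at least $a$ vertices. A path inside $I\cup X$ contains at most $|X|+1$ vertices of $I$ and misses vertex $n$, so it also misses at least $a$ vertices. Hence $G_A$ has no $P_\ell$.
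\end{proof}

For Theorem \ref{few}, write the letters $1,\dots,2r-1$ once each, followed by $2^i$ copies of the letter $2r-1+i$ for $i=1,\dots,k+1$. The length is $2^{k+2}+2r-3$. If $A\subseteq[2r-1]$, then $A$ has a majority among the first $2r-1$ letters. If $\max A=2r-1+i$ with $i\ge1$, the prefix ending with the last copy of this letter has length $2^{i+1}+2r-3$ and at least $2^i+r-1$ letters in $A$. So the word is $r$-forcing, and the lower bound in Theorem \ref{few} follows.

When $k$ is much smaller than $t$, it is better to let each colour appear in several places.

\begin{pro}\label{perm}
Let $k,j,g$ be positive integers with $t=2r+k$, $g3^j\le t$ and $gj>27k$. Then there is an $r$-forcing word of length at most $7t2^g$.
\end{pro}
\begin{proof}
Partition $[t]$ into $B_0,\dots,B_g$ with $|B_i|=3^j$ for $i\ge1$. Block $0$ of the word lists $B_0$ once. For $i\ge1$, block $i$ lists the three orderings of $B_i$ from Theorem \ref{NN} one after another, with each letter repeated $2^i$ times. The length is at most $t+3^{j+1}2^{g+1}\le7t2^g$.

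Let $A$ be an $r$-set. Let $\chi$ be $-1$ on $A$ and $1$ elsewhere, and suppose that every prefix has non-negative $\chi$-sum. Write $\Delta_i=\sum_{c\in B_i}\chi(c)$, and let $2^i\tau_i$ be the sum of the prefix ending with block $i$. Then all $\tau_i\ge0$, and
$$\tau_0=\Delta_0,\qquad \tau_i=\tau_{i-1}/2+3\Delta_i\quad(i\ge1).$$
By Theorem \ref{NN}, one ordering of $B_i$ has an initial segment with sum at most $(-j+2\max\{\Delta_i,0\})/3$. At most two full orderings precede it in block $i$. The corresponding prefix of the word has non-negative sum, so
$$j/3\le\tau_{i-1}/2+3\max\{\Delta_i,0\}=\max\{\tau_i,\tau_{i-1}/2\}\le\tau_i+\tau_{i-1}/2 .$$
Summing over $i\ge1$ gives $\sum_{i=0}^g\tau_i\ge2gj/9$. Therefore
$$k=\sum_{i=0}^g\Delta_i=\tau_0+\frac13\sum_{i=1}^g\left(\tau_i-\frac{\tau_{i-1}}2\right)\ge\frac16\sum_{i=0}^g\tau_i\ge\frac{gj}{27},$$
a contradiction.
\end{proof}

Now let $k\ge100\sqrt{t\ln t}$. If $k\le t/100$, apply Proposition \ref{perm} with $j=\floor{\log_3\frac t{28k}}$ and $g=\ceil{28k/j}$. The logarithm of the length of the word is at most $\ln(14t)+28k/j=O(k/\ln(2t/k))$. If $k>t/100$, the word of length $2^{k+2}+2r-3$ satisfies the same estimate. Proposition \ref{word} now gives the lower bound in Theorem \ref{half}.

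\subsection{Obstructions}

In the constructions, long paths are blocked by a set $I$ whose neighbours lie in a smaller set $X$. A weak form of this structure is always present. The following lemma is a variant of Chv\'atal's degree condition \cite{Chv}.

\begin{lem}\label{structure}
Let $1\le d\le n/2$, and let $G$ be an $n$-vertex graph in which every path misses at least $d$ vertices. Then there are an integer $0\le x\le n/2-1$ and vertex sets $I,X$, with $|I|=\max\{x+1,d\}$ and $|X|\le x$, such that
\begin{itemize}
\item[(a)] every vertex of $I$ has degree at most $x$;
\item[(b)] every vertex outside $X$ has degree at most $n-2-x$;
\item[(c)] every vertex of $I$ has at most $x-|X|+d-1$ neighbours outside $X$.
\end{itemize}
\end{lem}
\begin{proof}
The conclusion survives the deletion of edges, so we may assume that $G$ is edge-maximal without $P_{n-d+1}$. By Theorem \ref{closure}, any two non-adjacent vertices have degree sum at most $n-2$. Let $L$ be the set of vertices of degree less than $d$.

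\medskip\noindent\textbf{Case 1.} $|L|\ge d$.

Let $u$ have maximum degree in $L$. Put $x=\deg u\le d-1$ and $X=N(u)$, and let $I$ consist of $d$ vertices of $L$. Then (a) and (c) are immediate. Property (b) holds for $u$ because $x\le n/2-1$, and for its non-neighbours by the degree sum bound.

\medskip\noindent\textbf{Case 2.} $|L|<d$.

Then $G-L$ has at least $n-d+1$ vertices, so it is not complete. Let $X$ be the set of vertices of $G-L$ adjacent to all other vertices of $G-L$. Let $v$ have maximum degree among the vertices outside $L\cup X$. Let $u$ have maximum degree among the non-neighbours of $v$, and put $x=\deg u$.

Since $v$ has a non-neighbour outside $L$, we have $u\notin L\cup X$. Hence
$$d\le x\le\deg v\le n-2-x .$$
This gives $x\le n/2-1$ and (b). Also $X\subseteq N(u)$, so $|X|\le x$. The vertex $v$ has at least $x+1$ non-neighbours, and we let $I$ consist of $x+1$ of them. Then (a) holds. For (c), a vertex of $I\setminus L$ is adjacent to all of $X$, while a vertex of $I\cap L$ has degree at most $d-1$.
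\end{proof}

Fix a colouring of $K_n$ and an integer $1\le d\le n/2$. An \emph{obstruction} for $A\subseteq[t]$ is a triple $(x,I,X)$ satisfying the conclusion of Lemma \ref{structure} in $G_A$. Its \emph{size} is $|I|$, so sizes lie in $[d,n/2]$, and $|X|<|I|$. If $A$ has no obstruction, then $G_A$ has a path missing fewer than $d$ vertices. An obstruction for a subset of $A$ is also an obstruction for $A$.

\begin{lem}\label{nest}
Let $(x,I,X)$ and $(x',I',X')$ be obstructions for disjoint sets $A$ and $A'$. Then $I\cap I'=\emptyset$ and $|I|\ne|I'|$. If $|I|<|I'|$, then $I\subseteq X'$.
\end{lem}
\begin{proof}
Suppose first that $x\le x'$. Every edge lies in $G_A$ or in $G_{A'}$. So by (a), each $v\in I$ has degree at least $n-1-x'>x'$ in $G_{A'}$. Thus $v\in X'$ by (b), and $v\notin I'$ by (a). In particular $|I|\le|X'|<|I'|$. If $x>x'$, the same argument gives $I\cap I'=\emptyset$ and $|I'|<|I|$.
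\end{proof}

Consequently, if $q\ge2$ pairwise disjoint sets have obstructions of sizes $y_1<\dots<y_q$, then
\begin{equation}\label{eq:double}
y_j>y_1+\dots+y_{j-1}\ \text{ for all } j,\qquad\text{and hence}\qquad y_q>2^{q-2}y_1 .
\end{equation}

To prove a bound of the form $R^t_s(P_\ell)\le\ell+\delta\ell$ with $0<\delta\le1/8$, we take
\begin{equation}\label{eq:param}
n=\ell+\floor{\delta\ell},\qquad d=\floor{\delta\ell}+1 .
\end{equation}
Then $d\le n/2$, $d\le\delta n+1$ and $n/d\le2/\delta$. A path missing fewer than $d$ vertices contains $P_\ell$.

\subsection{Omitting few colours}

\begin{pro}\label{growth}
Suppose that every $r$-set has an obstruction.
\begin{itemize}
\item[(i)] If $t\ge9r$, then $n>2^{t-2\sqrt{rt}+1}d$.
\item[(ii)] We have $n\ge c_r2^td$, where $c_r>0$ depends only on $r$.
\end{itemize}
\end{pro}

Using \eqref{eq:param}, part (i) gives the last assertion of Theorem \ref{few}. Part (ii) gives the bound with $C_r=3/c_r$ whenever $C_r2^{-t}\le1/8$. For the finitely many other $t$ we enlarge $C_r$ and use $R^t_s(P_\ell)\le t\ell$, which follows from the Erd\H{o}s--Gallai theorem \cite{EG}.

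\begin{proof}
Fix one obstruction for each $r$-set $A$, and let $y(A)$ be its size.

(i) Choose a positive integer $u$ with $u(u-1)\le(s+1)/r\le u(u+1)$. Since $(s+1)/r>8$, we have $u\ge3$. Put $q=u+1$ and $m=\ceil{(s+1-ur)/u}\ge1$, so that $t\ge qr+(m-1)(q-1)$.

If $n\le2^{(q-2)m+1}d$, then all sizes are covered by the $m$ intervals $[2^{(q-2)i}d,\,2^{(q-2)(i+1)}d]$ with $0\le i<m$. By Theorem \ref{AFL}, some $q$ pairwise disjoint $r$-sets have sizes in the same interval, contradicting \eqref{eq:double}. So $n>2^{(q-2)m+1}d$.

By the choice of $u$ we have $|ur-(s+1)/u|\le r$, and hence $(ur+(s+1)/u)^2\le4r(s+1)+r^2\le4rt+1$. Therefore
$$(q-2)m\ge\left(1-\frac1u\right)(s+1-ur)=t+1-ur-\frac{s+1}u\ge t-2\sqrt{rt}.$$

(ii) We look for about $t$ sets such that those with obstructions of comparable size are disjoint, and then apply an approximate form of \eqref{eq:double}. Call $\floor{\log_2y(A)}$ the \emph{height} of $A$. By \eqref{eq:double}, no three pairwise disjoint $r$-sets have the same height. Put $z_m=2r(2\sqrt m+1)$, and choose $m_0\ge r$ so that $20r^3z_m<m$ for all $m>m_0$. We may assume $t>m_0$.

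\begin{clm}\label{flex}
Let $T\subseteq[t]$ have size $m>m_0$, and suppose that its $r$-subsets have at most $10m$ different heights. Then there are $c\in T$ and $h$ such that, for every $Z\subseteq T\setminus\{c\}$ with $|Z|\le z_m$, some $r$-subset of $T\setminus Z$ contains $c$ and has height $h$.
\end{clm}
\noindent\emph{Proof of Claim \ref{flex}.} Suppose that for every pair $(c,h)$ some set $Z_{c,h}$ violates this. For each height $h$ that occurs, take a maximal collection of pairwise disjoint $r$-subsets of $T$ of height $h$. Its union $T(h)$ has at most $2r$ elements and meets every $r$-subset of $T$ of height $h$. So every $r$-subset of $T$ contains a pair $\{c,z\}$ with $c\in T(h)$ and $z\in Z_{c,h}$ for some $h$. There are at most $20rmz_m$ such pairs, and each lies in at most an $r^2/m^2$-fraction of the $r$-subsets. Thus $20r^3z_m\ge m$, a contradiction. \hfill$\dashv$

\medskip
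Let $T_t=[t]$. As long as Claim \ref{flex} applies to $T_m$, let $c_m$ and $h_m$ be the colour and height it provides, and put $T_{m-1}=T_m\setminus\{c_m\}$. The process stops at a set $T_p$, where either $p\le m_0$ or the $r$-subsets of $T_p$ have more than $10p$ heights.

We now build a family of $r$-sets. If $p\le m_0$, start with the empty family. Otherwise start with $2p$ of the $r$-subsets of $T_p$ whose heights differ pairwise by at least $5$. For $m=p+1,\dots,t$ in turn, add an $r$-subset of $T_m$ which contains $c_m$, has height $h_m$, and is disjoint from all earlier members whose height is within $\sqrt m$ of $h_m$.

Such a set exists. Indeed, members of equal height are disjoint by construction, so there are at most two of each height. The members to be avoided therefore cover at most $z_m$ colours, all in $T_{m-1}$, and Claim \ref{flex} applies.

List the family as $A_1,\dots,A_N$ in order of size, with obstructions $(x_j,I_j,X_j)$ and sizes $y_j$. Let $\theta_j$ be the sum of $y_i/y_j$ over all $i<j$ with $A_i\cap A_j\ne\emptyset$. Put $U_j=I_1\cup\dots\cup I_j$, and let $V_j$ be the union of the $I_i$ with $i<j$ and $A_i\cap A_j=\emptyset$. By Lemma \ref{nest}, $V_j$ is contained in $X_j$ and disjoint from $I_j$. So for $j\ge 2$,
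$$|U_j|\ge y_j+|V_j|\ge2|V_j|\ge2|U_{j-1}|-2\theta_jy_j\ge2|U_{j-1}|-2\theta_j|U_j| .$$
Writing $\Theta=\sum_j\theta_j$, we obtain $n\ge|U_N|\ge2^{N-1}e^{-2\Theta}d$.

An intersecting pair whose heights differ by $i$ contributes at most $2^{1-i}$ to $\Theta$. The pairs formed by the set added at step $m$ and earlier members thus contribute at most $4\sum_{i>\sqrt m}2^{1-i}\le16\cdot2^{-\sqrt m}$, which has bounded sum over $m$. The pairs within the starting family contribute at most $2p\sum_{i\ge1}2^{1-5i}\le p/4$.

So either $N\ge t-m_0$ and $\Theta=O(1)$, or $N=t+p$ and $\Theta\le p/4+O(1)$. Since $2^pe^{-p/2}\ge1$, both cases give $n\ge c_r2^td$.
\end{proof}

\subsection{Using just over half of the colours}

Here the plan is to use Lov\'asz's theorem to find a set of almost $t/2$ colours whose obstructions of similar size are all nearly the same. A few further colours then destroy them all at once.

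\begin{pro}\label{kneser}
Let $n\ge6$, $0<\eps\le1/9$ and $1\le d\le\eps n+1$. Every $t$-colouring of $K_n$ has a path which misses fewer than $d$ vertices and has at most
$$\frac{t+1}2+9\eps t+\frac4\eps\ln\frac nd$$
colours.
\end{pro}
\begin{proof}
Note that $d\le n/2$. Put $b=\ceil{\log_{1+\eps}(n/d)}\le\frac2\eps\ln\frac nd$ and $y_j=(1+\eps)^jd$. Every obstruction has a \emph{level} $j\in\{0,\dots,b-1\}$, defined by $y_j\le|I|<(1+\eps)y_j$.

Suppose that $A$ has obstructions of level $j$. Let $I^*_j(A)$ be the union of their sets $I$, and let $X^*_j(A)$ be the intersection of their sets $X$. Call $A$ \emph{$j$-covered} if $|I^*_j(A)|\le(1+\eps)y_j$, and \emph{$j$-anchored} if $|X^*_j(A)|\ge y_j$. A set with no obstruction of level $j$ counts as both.

\begin{clm}\label{two}
Of any two disjoint sets of colours, at least one is $j$-covered and at least one is $j$-anchored.
\end{clm}
\noindent\emph{Proof of Claim \ref{two}.} We may assume that both sets have obstructions of level $j$. Take a largest among all of these, say $(x',I',X')$, and let $A$ be the other set. Lemma \ref{nest} gives $I^*_j(A)\subseteq X'$, so $A$ is $j$-covered. If instead we take a smallest one, Lemma \ref{nest} gives $I'\subseteq X^*_j(A)$ for the other set $A$, so that set is $j$-anchored. \hfill$\dashv$

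\medskip
Let $r_0=\floor{t/2}-b$. We may assume $r_0\ge1$, as otherwise the stated bound is at least $t$. Each of the $2b$ properties gives a family, consisting of the $r_0$-sets that lack it. By Claim \ref{two}, no such family has two disjoint members. So by Theorem \ref{AFL} with $q=2$ and $m=2b$, some $r_0$-set $A_0$ is $j$-covered and $j$-anchored for every $j$.

For each level $j$ at which $A_0$ has an obstruction, write $I^*_j=I^*_j(A_0)$ and $X^*_j=X^*_j(A_0)$. Let $E_j$ be the set of ordered pairs $(u,v)$ of distinct vertices with $u\in I^*_j$ and $v\notin X^*_j$. Then $|E_j|\ge y_j(n/2-1)\ge y_jn/3$. By Lemma \ref{round}, there is a set $F$ of at most $9\eps t+b$ colours such that, for each of these $j$, at least $3\eps y_jn$ pairs in $E_j$ have a colour in $F$. Put $A=A_0\setminus F$.

Suppose that $A$ has an obstruction $(x,I,X)$, of level $j$. It is also an obstruction for $A_0$, so $I\subseteq I^*_j$ and $X^*_j\subseteq X$. We count the pairs $(u,v)\in E_j$ that are edges of $G_A$. There are at most $\eps y_j$ vertices $u\in I^*_j\setminus I$, each with at most $n$ choices of $v$. By (c), each $u\in I$ has at most
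$$(x-|X|+d-1)+|X\setminus X^*_j|=x-|X^*_j|+d-1\le\eps y_j+\eps n\le\tfrac32\eps n$$
choices. The total is at most $\eps y_jn+\frac{10}9y_j\cdot\frac32\eps n<3\eps y_jn$, contradicting the choice of $F$.

So $A$ has no obstruction, and $G_A$ has a path missing fewer than $d$ vertices. This path has at most $t-r_0+|F|\le\frac{t+1}2+9\eps t+2b$ colours.
\end{proof}

For the upper bound in Theorem \ref{half}, put $\delta=e^{-k^2/(2000t)}$ and $\eps=k/(54t)$, and take $n,d$ from \eqref{eq:param}. We may assume $n\ge6$, since otherwise $\ell\le s$. The hypothesis on $k$ gives $\delta\le t^{-5}\le\eps$ and $\ln(n/d)\le\ln(2/\delta)\le k^2/(1296t)$. Proposition \ref{kneser} yields a $P_\ell$ with at most $\frac{t+1}2+\frac k6+\frac k6\le s$ colours.

For Corollary \ref{ham}, take $d=1$ and $\eps=\sqrt{(\ln n)/t}$. The statement is trivial if $n\le5$ or $\eps>1/9$.

\subsection{Using at most half of the colours}

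In this subsection $s\le t/2$, and $o(1)$ denotes a quantity tending to $0$ as $s\to\infty$, uniformly in $t$ and in $m\ge m_0(t)$.

\begin{pro}\label{matching}
Every $t$-colouring of $K_m$ has a connected $s$-coloured subgraph containing a matching with at least $(1-o(1))sm/t$ edges.
\end{pro}

By Lemma \ref{reduce}, this gives the upper bound in Theorem \ref{transition} for $s\le t/2$. For larger $s$, apply that bound with $\floor{t/2}$ colours.

\begin{proof}
Put $j=\ceil{s^{0.9}}$ and $h=\ceil{s^{0.3}}$. We first spend $o(s)$ colours on connecting a large set. A similar bound on the size of connected subgraphs appears in \cite{LMP}, but we also need to control the stars leaving the set.

\begin{clm}\label{core}
There are a set $S_0$ of at most $3j+h$ colours and a vertex set $W$, connected by edges with colours in $S_0$, such that
$$|W|\ge(1-o(1))\big(1-e^{-s^{1.2}/t}\big)m$$
and every monochromatic star has at most $|W|/j$ leaves outside $W$.
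\end{clm}
\noindent\emph{Proof of Claim \ref{core}.} Start with one vertex and repeat the following $j$ times. Choose a monochromatic star with as many leaves outside the current set as possible, and add its vertices to the set. Each step needs at most two colours to keep the set connected: that of the star, and that of an edge joining its centre to the current set.

Call the resulting set $W_0$ and its complement $O$. The number of new leaves never increases from one step to the next. So every monochromatic star has at most $|W_0|/j$ leaves in $O$, and every superset of $W_0$ has the required star property. If $|O|<ms^{-0.1}$, take $W=W_0$.

Otherwise choose vertices $u_1,\dots,u_h\in O$ and $j$ colours, all independently and uniformly at random. Fix a vertex $v$. The probability that $vu_1,\dots,vu_h$ are not edges of $h$ distinct colours is at most
$$\frac h{|O|}+\frac{h^2m}{j|O|}=o(1).$$
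If they are, then one of their colours is among the $j$ random colours with probability $1-(1-h/t)^j\ge1-e^{-s^{1.2}/t}$. So for some choice, at least $(1-o(1))(1-e^{-s^{1.2}/t})m$ vertices are joined to some $u_i$ in one of the $j$ colours. Add these vertices and the $u_i$ to $W_0$, using at most $h$ more colours to join the $u_i$ to $W_0$. \hfill$\dashv$

\medskip
Put $s'=s-|S_0|=(1-o(1))s$. It suffices to find an $s'$-coloured matching with $(1-o(1))sm/t$ edges, all of which meet $W$.

\medskip\noindent\textbf{Case 1.} $t\le s^{1.1}$.

Here $|W|=(1-o(1))m$. Apply Proposition \ref{kneser} inside $W$ with $\eps=t^{-1/2}$ and $d=\ceil{\eps|W|}$. Alternate edges of the resulting path form a matching with $(1-o(1))m/2$ edges and at most $(1+o(1))t/2$ colours. Its $s'$ most frequent colours appear on at least $(1-o(1))sm/t$ of these edges.

\medskip\noindent\textbf{Case 2.} $t>s^{1.1}$.

Here $|W|\ge\frac13\min\{1,s^{1.2}/t\}m\ge\frac13s^{1.1}m/t$. We build the matching in $s'$ rounds, each adding between $(1-o(1))m/t$ and $m/t$ edges of a single colour. At the start of a round, the set $U$ of matched vertices satisfies $|U|\le2sm/t=o(|W|)$.

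Split $W\setminus U$ into $W_1$ and $W_2$ with $|W_1|=\ceil{|W|/j}$, and let $Y$ be the set of vertices outside $W\cup U$. For a colour $c$, let $\nu_c$ be the size of a largest matching of colour $c$ between $W_1$ and $Y$. Let $\nu'_c$ be the size of a largest matching of colour $c$ inside $W_2$.

By Claim \ref{core}, each colour has maximum degree at most $|W_1|$ in the complete bipartite graph between $W_1$ and $Y$. K\H{o}nig's theorem therefore gives $\sum_c\nu_c\ge|W_1||Y|/|W_1|=|Y|$. Theorem \ref{CL} gives $\max_c\nu'_c+\sum_c\nu'_c\ge|W_2|-1$. Hence
$$(t+1)\max_c(\nu_c+\nu'_c)\ge|Y|+|W_2|-1=m-|U|-|W_1|-1=(1-o(1))m .$$
So some colour has a matching with at least $(1-o(1))m/t$ edges, all meeting $W$ and avoiding $U$. We add these edges, discarding any beyond the first $\floor{m/t}$, and this completes the round.
\end{proof}

\section{Concluding remarks and open problems}

We have found the leading term of $R^t_s(P_\ell)$ for large $s$, and the order of the excess over $\ell$ when a fixed number of colours is omitted. Unlike \eqref{eq:BK}, these are not exact results. The largest gap we leave is in Theorem \ref{half} when $k=o(t)$, where we expect the lower bound to be closer to the truth.

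\begin{qn}
Is there $c>0$ such that $R^t_s(P_\ell)\le\ell+e^{-ck/\ln(2t/k)}\ell$ whenever $k=2s-t\ge100\sqrt{t\ln t}$?
\end{qn}

The lower bound in Theorem \ref{few} is exact for $r=1$, but not for $r=2$ and $t\ge4$. Take classes $V_1,V_2,V_3$ of size $a$, and $V_i$ of size $3\cdot2^{i-4}a$ for $4\le i\le t$. Give colour $i$ to the edges between $V_i$ and $V_j$ for $i\le j$, except that for $i<j\le3$ we use the third colour of $\{1,2,3\}$. Omitting two colours $i<j\le3$ cuts off $V_i\cup V_j$. Omitting $i<j$ with $j\ge4$ leaves $V_i\cup V_j$ independent, with at most $|V_i\cup V_j|-2a$ neighbours. In both cases every path misses at least $2a-1$ vertices, so
$$R^t_{t-2}(P_\ell)\ge\ell+\frac{\ell}{3\cdot2^{t-4}-1}-O_t(1).$$

\begin{qn}
Is this bound asymptotically tight as $\ell\to\infty$, for every $t\ge4$?
\end{qn}

Finally, the formula in Theorem \ref{transition} fails by a factor of about $2$ for $s=1$. We do not know whether this is the only exception as $t\to\infty$.

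\begin{qn}
For fixed $s\ge2$ and long paths, is $R^t_s(P_\ell)=(1+o(1))\frac{t}{2s}\ell$ as $t\to\infty$?
\end{qn}

\end{document}
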